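# Coinvariants of symmetric and Frobenius Hopf–Galois extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dăscălescu, Năstăsescu and Năstăsescu showed that the identity component of a symmetric strongly graded algebra need not be Frobenius. We determine what does descend, for Galois extensions $R\subset A$ over any finite-dimensional Hopf algebra $H$. Suppose $A$ is symmetric. In positive characteristic, the class of $R^*$ has finite order in $\operatorname{Pic}(R)$. In characteristic zero, an explicit power of this class is unipotent. Its order divides $\exp(H)$ if $H$ is semisimple, and can be infinite for every nonsemisimple pivotal $H$. We also show that the coinvariant algebras of Frobenius Galois extensions are exactly the quasi-Frobenius algebras.

## 1. Introduction

All algebras and Hopf algebras are nonzero and finite-dimensional over a field $K$. Let $A$ be a right $H$-comodule algebra and $R=A^{\mathrm{co}H}$. We call $R\subset A$ **$H$-Galois** if the map
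$$A\otimes_RA\to A\otimes H,\qquad x\otimes y\mapsto xy_0\otimes y_1,$$
is bijective and the inclusion $R\to A$ splits as a map of right $R$-modules. The second condition is the usual faithful flatness. The $KG$-Galois extensions are exactly the extensions $A_1\subset A$ with $A$ strongly $G$-graded.

The bimodule $R^*$ is invertible if and only if $R$ is quasi-Frobenius [1, Corollary 2.3]. In that case, let $o(R)$ be its order in $\operatorname{Pic}(R)$. Otherwise put $o(R)=\infty$. Thus $R$ is symmetric if and only if $o(R)=1$.

### Previous results

The paper [1] starts from the general problem of transferring properties to the coinvariants of a Galois extension. It treats the Frobenius and symmetric properties for $H=KG$. The best results I know on this problem are the following.

- If $o(R)\le2$, then $R$ is the identity component of a symmetric strongly $C_2$-graded algebra. This applies to Nakayama's 9-dimensional non-Frobenius algebra [1, Proposition 7.6, Corollary 7.7].
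- More generally, if $o(R)\mid n$, then $R$ is the identity component of a symmetric strongly $C_n$-graded algebra [2, Theorem C]. Skew group algebra versions appear in [3] and [4, Proposition 2.4]. A sufficient condition for a Frobenius strongly graded extension to exist is [2, Proposition A].
- For a Hopf algebra $H$, the finite number $o(H)$ is computed in [1, Theorem A]. This concerns the particular $H^*$-Galois extension $H\subset H\#H^*\cong\operatorname{End}_K(H)$.

These results are constructions and special cases. We prove a general obstruction, show how far it can be strengthened, and deduce classifications.

### New results

For $\sigma\in\operatorname{Aut}(R)$, let $R_\sigma$ be $R$ with its right action twisted by $\sigma$. In characteristic zero, call a bimodule **unipotent** if it is isomorphic to $R_\psi$ for an automorphism $\psi$ with $\psi-\mathrm{id}$ nilpotent.

A Hopf algebra is **pivotal** if $S^2$ is conjugation by a grouplike element. Put $\widetilde H=H$ if $H$ is pivotal. Otherwise let $\widetilde H=H\rtimes\langle S^2\rangle$ be the standard pivotal extension. It is finite-dimensional because $S$ has finite order, by Radford's theorem.

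In characteristic zero, the quasi-exponent $\operatorname{qexp}(H)$ is the least $n\geq1$ such that the $n$th power of the Drinfeld element of $D(H)$ is unipotent. It is finite, and equals the exponent $\exp(H)$ when $H$ is semisimple [5].

**Theorem 1.** *Let $R\subset A$ be $H$-Galois with $o(A)=m<\infty$. (For symmetric $A$, $m=1$.)*

1. *If $\operatorname{char}K>0$, then $o(R)<\infty$.*
2. *If $\operatorname{char}K=0$, then $(R^*)^{\otimes_R mq}$ is unipotent, where $q=\operatorname{qexp}(\widetilde H)$.*
3. *If $\operatorname{char}K=0$ and $H$ is semisimple, then $o(R)$ divides $m\exp(H)$.*

**Theorem 2.** *The following are equivalent for an algebra $R$.*

1. *$o(R)<\infty$.*
2. *$R$ is the identity component of a symmetric strongly graded algebra.*
3. *$R$ has a symmetric $H$-Galois extension for some $H$, with $H$ semisimple if $\operatorname{char}K=0$.*

*In every characteristic, a grading group $G$ in (2) satisfies $o(R)\mid\exp(G)$. For finite abelian $G$ this condition is also sufficient. In particular, the least possible order of $G$ is $o(R)$.*

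Thus the bound in Theorem 1(3) is attained. The next result shows that "unipotent" cannot be replaced by "of finite order" in Theorem 1(2).

**Theorem 3.** *Let $\operatorname{char}K=0$ and let $H$ be pivotal and not semisimple, for example Sweedler's algebra. There is an $H$-Galois extension $R\subset A$ with $A$ symmetric and $o(R)=\infty$.*

Finally, the negative answer of [1] for the Frobenius property extends to every quasi-Frobenius algebra that is not Frobenius.

**Theorem 4.** *Over any field, $R$ has a Hopf–Galois extension that is a Frobenius algebra if and only if $R$ is quasi-Frobenius. The Hopf algebra can be chosen commutative and cocommutative.*

*Over an algebraically closed field, the extension can be chosen strongly graded by a finite cyclic group. Over $\mathbb Q$, some quasi-Frobenius algebra is not the identity component of any Frobenius strongly graded algebra.*

The existence assertions in Theorem 2 come from [2]. The descent of the quasi-Frobenius property is standard. To my knowledge, the remaining assertions are new. I do not claim a converse to Theorem 1(2), or Theorem 3 for non-pivotal $H$.

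The main step is Proposition 4.2, which concerns colinear automorphisms of a smash product.

## 2. Preliminaries

Write $\operatorname{Ad}_z(x)=zxz^{-1}$. The Nakayama automorphism of a Frobenius form $f$ is defined by $f(xy)=f(y\nu(x))$. An idempotent $e\in R$ is *full* if $ReR=R$. We use the following standard facts.

**(P1)** The map $\sigma\mapsto R_\sigma$ embeds $\operatorname{Out}(R)$ in $\operatorname{Pic}(R)$. Its image consists of the classes that are free of rank one as left modules. For Frobenius $R$ we have $R^*\cong R_\nu$. For a full idempotent $e$, the functor $M\mapsto eMe$ is a monoidal equivalence of bimodule categories taking $R^*$ to $(eRe)^*$. Basic quasi-Frobenius algebras are Frobenius. See [1, §§2–3].

**(P2)** Finite-dimensional modules that become isomorphic over an extension field are isomorphic (Noether–Deuring). Over an algebraically closed field, $\operatorname{Out}(R)$ is a linear algebraic group. Over such a field, an automorphism acting trivially on the centre of $R/\operatorname{rad}R$ takes each idempotent to a conjugate, because it preserves the ranks in all simple factors.

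**(P3)** If $R\subset A$ is $H$-Galois, then $A$ is projective over $R$ on both sides, $A/R$ is a Frobenius extension, and $A\#H^*\cong\operatorname{End}(A_R)$ [6]; see also [7, Chapter 8]. Hence $A\#H^*$ is Morita equivalent to $R$, and $A$ is Frobenius if $R$ is. Every smash product extension $R\subset R\#H$ is $H$-Galois.

**(P4)** In characteristic zero, $H$ is semisimple if and only if $H^*$ is, and then $S^2=\mathrm{id}$ (Larson–Radford; see [7]).

**Lemma 2.1.** *Let $R\subset A$ be $H$-Galois. If $A$ is quasi-Frobenius, so is $R$. If $e\in R$ is a full idempotent, then $eRe\subset eAe$ is $H$-Galois.*

*Proof.* Since ${}_RA$ is flat, restriction preserves injective right modules. So if $A$ is self-injective, then $A_R$ and its summand $R_R$ are injective.

For the second assertion, multiply the canonical isomorphism by $e$ on both sides and use $eA\otimes_RAe\cong eAe\otimes_{eRe}eAe$. A right $R$-linear retraction $\pi:A\to R$ gives the retraction $x\mapsto e\pi(x)$ of $eAe$ onto $eRe$. ∎

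**Lemma 2.2.** *Let $\operatorname{char}K=0$.*

1. *An invertible bimodule is unipotent if and only if it becomes unipotent over a given extension field.*
2. *Let $B$ be quasi-Frobenius, and let $R$ be Morita equivalent to a direct factor of $B$. If $(B^*)^{\otimes n}$ is unipotent, so is $(R^*)^{\otimes n}$.*

*Proof.* (1) One direction is clear. Suppose the $R$-bimodule $P$ becomes unipotent over $K'$, which we may take algebraically closed. By (P1) and (P2), $P\cong R_\sigma$ for some $\sigma$. The unipotent Jordan part $\sigma_u$ is an automorphism defined over $K$. The image of $\sigma$ in $\operatorname{Out}(R_{K'})$ is unipotent, so it equals the image of $\sigma_u$. By (P2), $P\cong R_{\sigma_u}$.

(2) By (1), assume $K$ algebraically closed. After replacing $B$ by a matrix algebra over it, we have $R=eBe$, where $BeB$ is a direct factor of $B$. Write $(B^*)^{\otimes n}\cong B_\psi$ with $\psi$ unipotent.

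On the centre of $B/\operatorname{rad}B$, the map $\psi$ is a unipotent permutation matrix, hence the identity. By (P2), the outer class of $\psi$ contains an automorphism $\sigma$ fixing $e$. Then $\sigma_u$ lies in the same outer class and also fixes $e$. By (P1),
$$(R^*)^{\otimes n}\cong e(B^*)^{\otimes n}e\cong eB_{\sigma_u}e=R_{\sigma_u|_R}.\qquad∎$$

## 3. The Nakayama automorphism of a smash product

In §§3–4, $U$ is a Hopf algebra, $A$ is a left $U$-module algebra, and $B=A\#U$. We regard $A$ and $U$ as subalgebras of $B$, so that $ha=(h_1\cdot a)h_2$. The coaction on $B$ is $\rho(ah)=ah_1\otimes h_2$, written $\rho(b)=b_0\otimes b_1$.

Each character $\kappa$ of $U$ defines an automorphism $r_\kappa(b)=b_0\kappa(b_1)$ of $B$. It has finite order and commutes with every colinear map $B\to B$.

Fix $0\ne\lambda\in U^*$ with $h_1\lambda(h_2)=\lambda(h)1$. There is a grouplike $g\in U$ with $\lambda(h_1)h_2=\lambda(h)g$. The form $\lambda$ is Frobenius, and its Nakayama automorphism is
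$$\nu_U(h)=S^2(h_1)\alpha(h_2)$$
for a character $\alpha$ of $U$ [8, Theorem 3(a)]; see also the proof of [1, Theorem 2.9].

If $U^*$ is pivotal, fix a character $\beta$ of $U$ satisfying the first equation below, and define $\kappa$ by the second:
$$S^2(h)=\beta^{-1}(h_1)h_2\beta(h_3),\qquad \kappa=\beta\alpha. \tag{3.1}$$

**Lemma 3.1.** *Let $t$ be a Frobenius form on $A$, with Nakayama automorphism $\nu_A$. Then $f(ah)=t(a)\lambda(h)$ is a Frobenius form on $B$, and its Nakayama automorphism $\nu$ restricts to $\nu_A$. If $U^*$ is pivotal, then $\nu r_\kappa^{-1}$ is colinear.*

*Proof.* The map $\operatorname{Tr}(b)=b_0\lambda(b_1)$ is an $A$-bimodule map $B\to A$, and $f=t\circ\operatorname{Tr}$. If $f(bB)=0$, nondegeneracy of $t$ gives $\operatorname{Tr}(bU)=0$. Nondegeneracy of $\lambda$ then gives $b=0$. For $a\in A$,
$$f(ab)=t(a\operatorname{Tr}(b))=t(\operatorname{Tr}(b)\nu_A(a))=f(b\nu_A(a)).$$
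This proves the first assertion.

From $f(b_0)b_1=f(b)g$ we obtain, for $x,y\in B$,
$$f(x_0y)x_1=f(xy_0)\,gS(y_1),\qquad f(yx_0)x_1=f(y_0x)\,S^{-1}(y_1)g.$$
Replace $y$ by $\nu(y)$ in the first identity. The two left sides then agree. By nondegeneracy of $f$,
$$\rho\nu=(\nu\otimes\phi)\rho,\qquad\text{where }\phi(h)=g^{-1}S^{-2}(h)g.$$

The map $\phi$ does not depend on $A$. Taking $A=K$ and applying $\varepsilon\otimes\mathrm{id}$ gives $\nu_U(h)=\alpha(h_1)\phi(h_2)$. In the pivotal case it follows that
$$\phi(h)=\alpha^{-1}(h_1)S^2(h_2)\alpha(h_3)=\kappa^{-1}(h_1)h_2\kappa(h_3).$$
Hence also $\rho r_\kappa=(r_\kappa\otimes\phi)\rho$, and $\nu r_\kappa^{-1}$ is colinear. ∎

## 4. Gauge transformations

We need three results about a finite tensor category $\mathcal B$ over an algebraically closed field.

**(T1)** An algebra in $\mathcal B$ without nonzero nilpotent ideals is a finite product of simple algebras, and simple algebras are exact [9, Theorem 7.1]. Here ideals are required to be subobjects.

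**(T2)** For a simple exact algebra $C$, the bimodule category ${}_C\mathcal B_C$ is a finite tensor category. Its Drinfeld centre is braided equivalent to $Z(\mathcal B)$, up to the convention of reversing the braiding [10, §§7.12, 7.16, 8.5].

**(T3)** Over $\mathbb C$, let $\operatorname{qexp}(\mathcal B)$ be the least $n\geq1$ such that the $n$th powers of all double braidings in $Z(\mathcal B)$ are unipotent. Then $\operatorname{qexp}(Z(\mathcal B))=\operatorname{qexp}(\mathcal B)$ and $\operatorname{qexp}(\operatorname{Rep}H)=\operatorname{qexp}(H)$ [11, Propositions 6.1, 6.3].

Invertible objects of a finite tensor category are simple, so they have finite order.

**Lemma 4.1.** *In a finite tensor category $\mathcal F$ over $\mathbb C$, the order $n$ of an invertible object $L$ divides $\operatorname{qexp}(\mathcal F)$.*

*Proof.* We compare ends over a category and a subcategory, a technique used by Shimizu [12]. Let $\mathcal F_0$ be the tensor subcategory of direct sums of powers of $L$. The right adjoints of the forgetful functors $Z(\mathcal F)\to\mathcal F$ and $Z(\mathcal F_0)\to\mathcal F_0$ send $V\in\mathcal F_0$ to
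$$I(V)=\int_{X\in\mathcal F}X\otimes V\otimes X^*,\qquad I_0(V)=\int_{X\in\mathcal F_0}X\otimes V\otimes X^*=\bigoplus_{k=0}^{n-1}L^k\otimes V\otimes L^{-k}.$$
The half-braidings with an object $Y$ are given by the same formula in both cases: their $X$-component is the projection indexed by $Y\otimes X$, followed by evaluation on $Y$. So the restriction map $p_V:I(V)\to I_0(V)$ respects half-braidings with objects of $\mathcal F_0$.

We claim that $p_V$ is an epimorphism. As abelian categories, $\mathcal F$ and $\mathcal F_0$ are the module categories of an algebra $D$ and a quotient $D_0$. The category $\mathcal F\boxtimes\mathcal F^{\mathrm{op}}$ is that of $D$-bimodules, and the ends of $X\boxtimes X$ over $\mathcal F$ and $\mathcal F_0$ are $D$ and $D_0$. The exact functor $X\boxtimes Y\mapsto X\otimes V\otimes Y^*$ has a left adjoint, so it preserves these ends. It takes the surjection $D\to D_0$ to $p_V$, which proves the claim.

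By naturality of half-braidings, the epimorphism $p_L\otimes p_{\mathbf 1}$ intertwines the double braidings of $I(L)\otimes I(\mathbf 1)$ and $I_0(L)\otimes I_0(\mathbf 1)$.

Let $\zeta$ be a primitive $n$th root of unity. Let $\mathbf 1_\zeta\in Z(\mathcal F_0)$ be the unit object with half-braiding $\zeta^k$ on $L^k$. By adjunction it embeds in $I_0(\mathbf 1)$. The underlying object of $I_0(L)$ is $L^{\oplus n}$, so the double braiding on $I_0(L)\otimes\mathbf 1_\zeta$ is the scalar $\zeta$. Thus $\zeta$ is an eigenvalue of a double braiding in $Z(\mathcal F)$, and $\zeta^{\operatorname{qexp}(\mathcal F)}=1$. ∎

A **gauge transformation** of $B=A\#U$ is a colinear algebra automorphism fixing $A$ pointwise.

**Proposition 4.2.** *Let $K$ be algebraically closed and let $\gamma$ be a gauge transformation of $B$. There are $N\ge1$ and $z\in B^\times$ such that $\psi=\operatorname{Ad}_z\circ\gamma^N$ is unipotent. If $K=\mathbb C$, one can take $N=\operatorname{qexp}(U^*)$. If $U$ is semisimple, one can in addition arrange that $\psi=\mathrm{id}$.*

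*Proof.* **Step 1: a Yetter–Drinfeld module for each gauge transformation.** Let $E$ be the centralizer of $A$ in $B$. It is a subalgebra and a subcomodule, and every gauge transformation preserves it. For $x\in E$ and $h\in U$, put
$$x\triangleleft_\gamma h=S(h_1)\,x\,\gamma(h_2).$$
For $\gamma=\mathrm{id}$ this is the classical Miyashita–Ulbrich action, which we write $\triangleleft$. For $a\in A$ we have
$$aS(h)=S(h_1)(h_2\cdot a),\qquad (h_1\cdot a)\gamma(h_2)=\gamma(h)a.$$
These identities show that $x\triangleleft_\gamma h\in E$. So $\triangleleft_\gamma$ is a right action of $U$ on $E$.

For gauge transformations $\gamma,\delta$ and elements $x,y\in E$, $b\in B$, substitution gives
$$\rho(x\triangleleft_\gamma h)=(x_0\triangleleft_\gamma h_2)\otimes S(h_1)x_1h_3, \tag{4.1}$$
$$(x\gamma(y))\triangleleft_{\gamma\delta}h=(x\triangleleft_\gamma h_1)\,\gamma(y\triangleleft_\delta h_2), \tag{4.2}$$
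$$x\gamma(b)=b_0\,(x\triangleleft_\gamma b_1). \tag{4.3}$$
For (4.3), take $b=ah$; the right side is then $ah_1S(h_2)x\gamma(h_3)=xa\gamma(h)$.

Let $\mathcal B\simeq Z(\operatorname{Rep}U^*)$ be the category of finite-dimensional right-right Yetter–Drinfeld modules over $U$. By (4.1), $L_\gamma=(E,\triangleleft_\gamma,\rho)$ is an object of $\mathcal B$. By (4.2) and colinearity of $\gamma$, the maps
$$L_\gamma\otimes L_\delta\to L_{\gamma\delta},\qquad x\otimes y\mapsto x\gamma(y),$$
are morphisms in $\mathcal B$, and they are associative. Thus $E=L_{\mathrm{id}}$ is an algebra in $\mathcal B$, and $L_\gamma$ is an $E$-bimodule in $\mathcal B$ with underlying bimodule $E_\gamma$.

**Step 2: passing to quotients.** Equations (4.2) and (4.3) give
$$x\triangleleft_\gamma h=(x\triangleleft h_1)(1\triangleleft_\gamma h_2),\qquad \gamma(x)=x_0(1\triangleleft_\gamma x_1).$$
So every ideal $I$ of $E$ in $\mathcal B$ is stable under both $\triangleleft_\gamma$ and $\gamma$. Consequently $L_\gamma/I$ is an $E/I$-bimodule in $\mathcal B$. The maps of Step 1 induce isomorphisms
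$$(L_\gamma/I)\otimes_{E/I}(L_\delta/I)\cong L_{\gamma\delta}/I.$$
In particular, $L_\gamma/I$ is invertible.

Let $J$ be the largest nilpotent ideal of $E$ in $\mathcal B$. By (T1), $E/J=\prod_iC_i$, where each $C_i=E/I_i$ is simple and exact. By (T2), $L_\gamma/I_i$ is an invertible object of the finite tensor category ${}_{C_i}\mathcal B_{C_i}$. Let $N$ be a common multiple of the orders of these objects.

Over $\mathbb C$, (T2) and (T3) give
$$\operatorname{qexp}({}_{C_i}\mathcal B_{C_i})=\operatorname{qexp}(\mathcal B)=\operatorname{qexp}(U^*).$$
By Lemma 4.1 we can then take $N=\operatorname{qexp}(U^*)$.

**Step 3: lifting.** Put $\delta=\gamma^N$. Step 2 gives an isomorphism $E/J\to L_\delta/J$ of bimodules in $\mathcal B$. The image $\bar z$ of $1$ generates $E/J$ as a left module, so it is a unit. It satisfies $\bar z\triangleleft_\delta h=\varepsilon(h)\bar z$.

Choose a lift $z\in E$. It is a unit because $J$ is nilpotent, and
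$$\eta(h):=(z\triangleleft_\delta h)z^{-1}-\varepsilon(h)1\in J\qquad(h\in U).$$
By (4.3), the automorphism $\psi=\operatorname{Ad}_z\circ\delta$ satisfies
$$\psi(b)-b=b_0\,\eta(b_1).$$
Each $BJ^k$ is a subcomodule of $B$, so $(\psi-\mathrm{id})(BJ^k)\subseteq BJ^{k+1}$. Hence $\psi$ is unipotent.

If $U$ is semisimple, the invariant $\bar z$ has a $\triangleleft_\delta$-invariant lift $z$. For this lift, $\eta=0$ and $\psi=\mathrm{id}$. ∎

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 1

The hypothesis on $A$ and the conclusions about $R$ are Morita invariant, by (P1) and Lemma 2.2. By Lemma 2.1, $R$ is quasi-Frobenius. Choose a full idempotent $e\in R$ with $eRe$ Frobenius; it is also full in $A$. Replacing $R\subset A$ by $eRe\subset eAe$, we may assume by (P3) that $A$ is Frobenius.

View $A$ as an $\widetilde H$-comodule algebra. Put $U=\widetilde H^*$ and $B=A\#U$. We claim that $A\#H^*$ is a direct factor of $B$.

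This needs proof only when $\widetilde H=\bigoplus_iHs^i$, where $s$ is the adjoined grouplike and $i$ runs modulo its order. Let $p_i\in U$ equal $\varepsilon$ on $Hs^i$ and zero on the other summands. The $p_i$ are central idempotents of $U$, and $\Delta(p_0)=\sum_ip_i\otimes p_{-i}$. Moreover, $p_i$ acts on $A$ as the scalar $\delta_{i0}$. Thus $p_0$ is central in $B$ and $p_0B\cong A\#H^*$, as claimed.

By (P3), $R$ is Morita equivalent to a direct factor of $B$. By (P1) and Lemma 2.2, it suffices to prove the three conclusions for $B$.

In positive characteristic, (P2) lets us assume that $K$ is algebraically closed. In characteristic zero, all the data are defined over a finitely generated subfield of $K$, which embeds in $\mathbb C$. So (P2) and Lemma 2.2 let us assume $K=\mathbb C$.

By Lemma 3.1, $B$ has a Nakayama automorphism $\nu=\gamma_0r_\kappa$, where $\gamma_0$ is colinear and restricts to $\nu_A$. The two factors commute. Since $o(A)=m$, we have $\nu_A^m=\operatorname{Ad}_a$ for some $a\in A^\times$. Hence $\gamma=\operatorname{Ad}_a^{-1}\gamma_0^m$ is a gauge transformation, and
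$$[\nu]^{mn}=[\gamma]^n\ \text{ in }\operatorname{Out}(B)\qquad\text{whenever }\kappa^n=\varepsilon. \tag{5.1}$$

In positive characteristic, unipotent automorphisms have finite order. So $[\gamma]$ has finite order by Proposition 4.2, and (5.1) gives (1).

In characteristic zero, $\kappa$ is a grouplike element of $\widetilde H$, so its order divides $q$ [5, Proposition 2.5(2)]. Proposition 4.2 and (5.1) give
$$(B^*)^{\otimes mq}\cong B_{\gamma^q}\cong B_\psi$$
with $\psi$ unipotent. This proves (2).

If $H$ is also semisimple, then $\widetilde H=H$, $q=\exp(H)$, and $U$ is semisimple by (P4). So we can take $\psi=\mathrm{id}$, which proves (3). ∎

**Remark.** Theorem 1 also applies to the $H^*$-Galois extension $A\subset A\#H^*$. Hence, in positive characteristic or for semisimple $H$, $o(A)$ is finite *if and only if* $o(R)$ is finite.

**Example.** Let $c\in K^\times$ not be a root of unity, and let $R=K\langle x,y\rangle/(x^2,y^2,yx-cxy)$. Its Nakayama automorphism has eigenvalues $c^{\pm1}$ on $\operatorname{rad}R/\operatorname{rad}^2R$ [1, Example 2.8]. Inner automorphisms act trivially on this space. By Theorem 1, this four-dimensional Frobenius algebra has no symmetric $H$-Galois extension, for any $H$.

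### Proof of Theorem 2

The implication (3)⇒(1) is Theorem 1. For (2)⇒(3), take $H=KG$.

Let $G$ be finite abelian with $o(R)\mid n=\exp(G)$, and write $G=C_n\times G'$. By [2, Theorem C], there is a symmetric strongly $C_n$-graded algebra $A'$ with identity component $R$. For $n=1$, take $A'=R$. Then $A'\otimes KG'$ is symmetric and strongly $G$-graded, with identity component $R$. This proves sufficiency for abelian groups, and (1)⇒(2).

Now let $A$ be symmetric and strongly graded by any group $G$, with $A_1=R$. The group is finite, since all $A_g$ are nonzero. Let $b$ be a primitive central idempotent of $R$. The indecomposable $R$-bimodule $R^*b=(Rb)^*$ is a direct summand of
$$A^*b\cong Ab=\bigoplus_{g\in G}A_gb.$$
Each $A_gb\cong A_g\otimes_RRb$ is indecomposable, because $A_g$ is invertible. By Krull–Schmidt, $R^*b\cong A_gb$ for some $g$.

In particular, $b$ acts as the identity on the left of $A_gb$. Induction then gives $(R^*b)^{\otimes k}\cong A_{g^k}b$ for all $k\ge1$. Thus $o(Rb)$ divides the order of $g$. Since $o(R)$ is the least common multiple of the $o(Rb)$, it divides $\exp(G)$. ∎

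## 6. Proof of Theorem 3

Put $U=H^*$. It is not semisimple, by (P4). Fix $\beta$ and $\kappa$ as in (3.1).

**Step 1: a gauge transformation of infinite outer order.** Let $V$ be a copy of the left $U$-module $\ker\varepsilon$. Define $\chi:U\to V$ by $\chi(h)=h-\varepsilon(h)1$. Then
$$\chi(hk)=h\cdot\chi(k)+\chi(h)\varepsilon(k).$$
Let $C=K\oplus V$ be the $U$-module algebra with $V^2=0$, and put $\Lambda=C\#U=U\oplus VU$.

By the displayed identity, $h\mapsto\chi(h_1)h_2$ is a derivation from $U$ to the square-zero ideal $VU$. It is colinear. Hence
$$\gamma(h)=h+\chi(h_1)h_2,\qquad \gamma|_{VU}=\mathrm{id}$$
defines a gauge transformation of $\Lambda$, and $\gamma^n(h)=h+n\chi(h_1)h_2$.

Suppose $\gamma^n=\operatorname{Ad}_w^{-1}$ for some $n\ge1$. Write $w=w'+w''$ with $w'\in U^\times$ and $w''\in VU$. The equation $w\gamma^n(h)=hw$ shows that $w'$ is central in $U$ and that
$$nw'\chi(h_1)h_2=hw''-w''h.$$
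Apply the map $VU\to V$, $vk\mapsto\varepsilon(k)v$, and let $v''$ be the image of $w''$. Read inside $U$, the resulting equation is
$$(h-\varepsilon(h)1)(nw'-v'')=0\qquad(h\in U).$$
So $nw'-v''$ is a left integral with counit $n\varepsilon(w')\ne0$. By Maschke's theorem $U$ is semisimple, a contradiction. Thus $\gamma$ has infinite order in $\operatorname{Out}(\Lambda)$.

**Step 2: a symmetric module algebra.** Let $U$ act on $C^*$ by
$$(h\cdot\xi)(c)=\beta(h_1)\,\xi(S(h_2)\cdot c)=\xi(S^{-1}(h_1)\cdot c)\,\beta(h_2).$$
The two expressions agree by (3.1). The first gives $h\cdot(\xi c)=(h_1\cdot\xi)(h_2\cdot c)$. The second gives $h\cdot(c\xi)=(h_1\cdot c)(h_2\cdot\xi)$.

So the trivial extension $T=C\oplus C^*$ is a $U$-module algebra. It is symmetric, with form $t(c,\xi)=\xi(1)$.

Write $T\#U=\Lambda\oplus M$, where $M=C^*U$ is a square-zero ideal. The Frobenius form $f$ of Lemma 3.1 vanishes on $\Lambda$. It therefore pairs $\Lambda$ and $M$ perfectly, in both orders. We claim that
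$$f(xy)=f(y\,r_\kappa(x))\qquad(x\in\Lambda,\ y\in M). \tag{6.1}$$
For $x\in C$ this follows from Lemma 3.1. For $x=k\in U$ and $y=\xi h$, we have
$$f(k\xi h)=\xi(1)\beta(k_1)\lambda(k_2h)=\xi(1)\lambda\bigl(h\,\beta(k_1)\nu_U(k_2)\bigr),$$
and $\beta(k_1)\nu_U(k_2)=r_\kappa(k)$ by (3.1). Since $C$ and $U$ generate $\Lambda$, the claim follows.

**Step 3: twisting.** Let $R$ be the $U$-comodule $\Lambda\oplus M$ with the new product
$$(x,y)(x',y')=(xx',\ xy'+y\gamma(x')).$$
This is the trivial extension of $\Lambda$ by the bimodule $M_\gamma$. Since $\gamma$ is a gauge transformation, $R$ is a $U$-comodule algebra with coinvariant algebra $T$. It contains $U$ as a comodule subalgebra, so it is a smash product of $T$ and $U$ [7, Chapter 7]. In particular, $T\subset R$ is $U$-Galois.

Put $A=R\#H$. Then $R\subset A$ is $H$-Galois. By (P3), $A$ is Morita equivalent to $T$, so it is symmetric.

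The form $f$ is still a Frobenius form on $R$. By (6.1), its Nakayama automorphism restricts to $\gamma^{-1}r_\kappa$ on $\Lambda$. If $o(R)$ were finite, projecting onto $R/M=\Lambda$ would show that a positive power of $\gamma^{-1}r_\kappa$ is inner on $\Lambda$. Since $r_\kappa$ has finite order and commutes with $\gamma$, this contradicts Step 1. ∎

## 7. Proof of Theorem 4

Necessity is Lemma 2.1.

### Existence

Let $R$ be quasi-Frobenius. Write $R=e\Lambda e$, where $\Lambda$ is a matrix algebra over the basic algebra of $R$ and $e$ is full. Then $\Lambda$ is Frobenius; let $\nu$ be a Nakayama automorphism. We replace $\nu$ by an element of finite order in the same component of an algebraic group, an idea that goes back to Borel and Serre.

Let $Z$ be the Zariski closure of $\langle\nu\rangle$ in the automorphism group scheme of $\Lambda$. It is a smooth commutative $K$-group. In characteristic zero, $Z^0_{\bar K}$ is the product of a torus and a vector group. In positive characteristic it is a torus, because a power of $\nu$ is semisimple. In both cases, for each $d\geq1$, the $d$th power map of $Z^0(\bar K)$ is surjective with finite kernel.

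Choose $d$ with $\nu^d\in Z^0$, and let $\Gamma$ be the kernel of the $d$th power map on $Z$. This is a finite commutative group scheme over $K$. Choose $\tau\in Z^0(\bar K)$ with $\tau^d=\nu^d$, and put $\sigma=\nu\tau^{-1}\in\Gamma(\bar K)$.

The Hopf algebra $H=\mathcal O(\Gamma)^*$ is commutative and cocommutative, and $\Lambda$ is an $H$-module algebra. Put $B=\Lambda\#H$ and $A=eBe$. By Lemma 2.1, $R\subset A$ is $H$-Galois.

To prove that $A$ is Frobenius, we may extend scalars to $\bar K$. The connected group $Z^0$ fixes the central idempotents of $\Lambda/\operatorname{rad}\Lambda$, so $\tau(e)$ is conjugate to $e$ by (P2). The automorphism $\sigma$ is implemented in $B$ by a grouplike element of $H$. Thus $\nu(e)=\sigma\tau(e)=u^{-1}eu$ for some $u\in B^\times$.

By Lemma 3.1, $B$ has a Frobenius form $f$ whose Nakayama automorphism $\nu_B$ extends $\nu$. The form $f'(x)=f(xu)$ has Nakayama automorphism $\operatorname{Ad}_u\nu_B$, which fixes $e$. Hence, for $x\in eBe$ and $y\in B$,
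$$f'(xy)=f'(exy)=f'(xye)=f'(x\,eye).$$
So $f'$ is nondegenerate on $eBe=A$.

If $K$ is algebraically closed, the same argument works with $H=K\langle\sigma\rangle$. Then $A$ is strongly graded by the finite cyclic group $\langle\sigma\rangle$.

### Groups do not suffice over $\mathbb Q$

Let $\Lambda$ be the $\mathbb Q$-algebra with vertices $e_i$ for $i\in\mathbb Z/3$, arrows $x_i,y_i\in e_i\Lambda e_{i+1}$, and relations
$$x_ix_{i+1}=y_iy_{i+1}=x_iy_{i+1}+c_i\,y_ix_{i+1}=0,\qquad(c_0,c_1,c_2)=(2,1,1).$$
The module $e_i\Lambda$ has basis $e_i,x_i,y_i,y_ix_{i+1}$. The sum of the coefficients of the elements $y_ix_{i+1}$ is a Frobenius form, and the Nakayama permutation is a 3-cycle.

Let $R$ be Morita equivalent to $\Lambda$, with indecomposable projectives of multiplicities $(2,1,1)$. These multiplicities are not invariant under the Nakayama permutation. So $R$ is quasi-Frobenius but not Frobenius. Since $\Lambda$ is basic, $\operatorname{Pic}(R)\cong\operatorname{Pic}(\Lambda)=\operatorname{Out}(\Lambda)$.

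*Claim: every element of finite order in this group fixes all three vertices.*

Suppose an automorphism $\sigma$ moves a vertex. It preserves the quiver, so it rotates the vertices. After composing with an inner automorphism and possibly inverting, we have $\sigma(e_i)=e_{i+1}$.

Let $P_i$ be the projective line of the plane $e_i\Lambda e_{i+1}$, with coordinate $w=a/b$ at $[ax_i+by_i]$. Taking right annihilators defines maps $\pi:P_i\to P_{i+1}$, given by $w\mapsto c_iw$. They commute with $\sigma$.

On $P_0$, the element $\pi^{-1}\sigma\in\mathrm{PGL}_2(\mathbb Q)$ therefore commutes with $\pi^3:w\mapsto2w$. So it has the form $w\mapsto cw$ with $c\in\mathbb Q^\times$. Then $\sigma^3$ acts on $P_0$ by $w\mapsto2c^3w$. This map has infinite order, since $2c^3\ne\pm1$.

On the other hand, an inner automorphism fixing every $e_i$ is conjugation by a unit of $\bigoplus_i\mathbb Qe_i$, and acts trivially on $P_0$. So no positive power of $\sigma$ is inner, which proves the claim.

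Now let $A$ be strongly $G$-graded with $A_1=R$. Each $[A_g]$ has finite order in $\operatorname{Pic}(R)$. By the claim, $A_g\cong R$ as a left module and as a right module. Hence $A\cong R^{|G|}$ and $A^*\cong(R^*)^{|G|}$ as left $R$-modules. If $A$ were Frobenius, Krull–Schmidt would give $R\cong R^*$ as left modules, a contradiction. ∎
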